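\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
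\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\YD}{YD}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\gr}{gr}

\title{Crane--Yetter theories over the character stack with smooth fusion algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Crane--Yetter theory varying over the $G$-character stack is specified locally by a ribbon category with M\"uger centre $\Rep(G)$ and finite M\"uger fibre. For $G$ simple and simply connected, we determine the structure of all such categories whose complexified Grothendieck ring is normal. Our main result is that, under the coprimality condition familiar from quantum groups at odd roots of unity, they are exactly the products of Lusztig's category $\Rep_q(G)$ with a modular fusion category. Without that condition, the M\"uger fibre is the double of a Hopf algebra in a nondegenerate braided fusion category. Apart from a few small orders in non-simply-laced types, this Hopf algebra is the negative part of a small quantum group. No fusion rules, fibre functor or highest weight structure are assumed.
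\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

From a modular fusion category, Crane and Yetter \cite{CY93} built a 4-dimensional topological quantum field theory (TQFT), which is invertible and carries the Reshetikhin--Turaev theory on its boundary. Brochier, Jordan, Safronov and Snyder \cite{BJSS21} showed that invertibility persists for finite nondegenerate braided tensor categories which are not semisimple. Kinnear \cite{Kin24} then allowed the braiding to degenerate along a copy of $\Rep(G)$, and obtained theories which are invertible relative to classical $G$-gauge theory. These assign line bundles, and their higher analogues, on the stack of $G$-local systems. His main example is the category $\Rep_q(G)$ of representations of Lusztig's quantum group at a root of unity. We are interested in how far this example is from the general case.

When $G$ is trivial, commutative algebra singles out the original Crane--Yetter theories. Gainutdinov and Runkel \cite{GR20} proved that a modular category is semisimple if and only if its \emph{fusion algebra} $K_0\ot\C$ is reduced, that is, has smooth spectrum. In the $G$-relative setting the spectrum of the fusion algebra is a finite branched cover of $G/\!/G$, and it still makes sense to ask that it be smooth. This no longer forces semisimplicity, since the fusion algebra of $\Rep_q(G)$ is a polynomial ring.

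\begin{question}\label{q-main}
Which $G$-relative Crane--Yetter theories have smooth fusion algebra? Are there any which do not come from quantum groups and fusion categories?
\end{question}

In this paper we show that normality of the fusion algebra is already enough to reconstruct a quantum group, and that what remains is semisimple.

\subsection{Main results}
Let $G$ be a simple, simply connected complex algebraic group, with root system $\Phi$ and lacing number $d$. An integer is called \emph{good} if it is prime to $2$, to $d$, and to the determinant of the Cartan matrix.

By a \emph{$G$-modular category} we mean a ribbon tensor category $\cC$ with enough projectives, whose M\"uger centre is $\Rep(G)$ with trivial twist, and whose M\"uger fibre $\cB=\cC\bt_{\Rep(G)}\mathrm{Vect}$ is a finite tensor category. The spectrum of $K_0(\cC)\ot\C$ is finite and flat over $G/\!/G$, and is \'etale at the point given by Frobenius--Perron dimension. The \emph{degree} of $\cC$ is the degree over $G/\!/G$ of the irreducible component through this point. For example, if $q$ has good order $\ell$, then $\Rep_q(G)$ is $G$-modular of degree $\ell^{\,\mathrm{rank}\,G}$. We allow $q=1$, in which case $\Rep_q(G)=\Rep(G)$.

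\begin{thm}[\S\ref{ss-product}]\label{t-intro-main}
Let $\cC$ be a $G$-modular category of good degree. The following are equivalent.
\begin{enumerate}
\item The ring $K_0(\cC)\ot\C$ is smooth.
\item The ring $K_0(\cC)\ot\C$ is normal.
\item There is a $\Rep(G)$-linear braided equivalence $\cC\simeq\Rep_q(G)\bt\cF$, where $q$ is a root of unity of good order and $\cF$ is a modular fusion category.
\end{enumerate}
\end{thm}

Here a normal ring is a finite product of integrally closed domains. When the fusion algebra is a domain, the degree is the number of simple objects of $\cB$, and we obtain a characterization of Lusztig's quantum group.

\begin{cor}\label{c-intro}
Let $\cC$ be a $G$-modular category whose M\"uger fibre has a good number of simple objects. If $K_0(\cC)\ot\C$ is abstractly isomorphic to a polynomial ring, then $\cC\simeq\Rep_q(G)$ for some $q$.
\end{cor}

We deduce Thm.~\ref{t-intro-main} from a structure theorem which holds in every degree, and so allows for even roots of unity.

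\begin{thm}[\ref{t-structure}]\label{t-intro-structure}
Let $\cC$ be any $G$-modular category with normal fusion algebra. Then $\cB$ is the category of Yetter--Drinfeld modules over a Hopf algebra $\fB$ in a nondegenerate braided fusion category. There are positive integers $\ell_\alpha$, depending only on the length of $\alpha\in\Phi$, such that $\fB$ is a sum of $\prod_{\alpha>0}\ell_\alpha$ invertible objects. If $\ell_\alpha>d$ for all $\alpha$, then $\fB$ is the negative part of a small quantum group with root system $\{\alpha/\ell_\alpha\}$.
\end{thm}

In simply-laced types the last assertion covers every case with $\fB\neq\One$. In the other types it omits finitely many values of $(\ell_\alpha)$. For those we find the Hilbert series of $\fB$ but do not list the possibilities. We prove a converse only in good degree.

\subsection{Reconstructing quantum groups}
Recognition theorems for quantum groups go back to Kazhdan and Wenzl \cite{KW93} in type A, and to Tuba and Wenzl \cite{TW05} in the other classical types. They concern semisimple categories, and take the fusion rules as given. In Cor.~\ref{c-intro} the fusion rules are part of the conclusion. The splitting in Thm.~\ref{t-intro-main} can be compared with the splitting of an abelian theory from a semisimple one \cite{Mug03,HLS19}.

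Our first step is to attach a formal character to every object of every $G$-modular category (Thm.~\ref{t-character}). The proof adapts the determinant argument of Vafa \cite{Vaf88,Eti02} to the part of the Drinfeld centre lying over the generic point of a maximal torus. Characters give a notion of highest weight, and from highest weights we build a commutative algebra $\nabla$ which plays the role of a dual Verma module. Normality then enters three times. Reducedness makes the local $\nabla$-modules semisimple. Disjointness of the irreducible components forces $\fB$ to consist of invertible objects. Integral closedness identifies the Hilbert series of $\fB$ with a Dedekind different.

The general strategy of recognizing a category as a double from a commutative algebra inside it is due to Creutzig, Lentner and Rupert \cite{CLR23}, in whose work the algebra is supplied by a free field realization. We also rely on the theory of exact algebras developed in \cite{SY24,CSZ25}.

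\subsection{Layout of the paper}
Section \ref{s-prelim} fixes notation and states the results we quote. In \S\ref{s-characters} we construct characters and draw two numerical consequences from normality. In \S\ref{s-fibre} we prove Thm.~\ref{t-intro-structure}. In \S\ref{s-good} we specialize to good degree, prove Thm.~\ref{t-intro-main}, and interpret it for relative TQFTs.

\section{Preliminaries}\label{s-prelim}
We work over $\C$. Tensor categories are rigid, abelian and locally finite, as in \cite{EGNO15}. We write $Z(\cA)$ for the Drinfeld centre and $\cB^{\rev}$ for $\cB$ with the reverse braiding.

\subsection{$G$-modular categories}
Fix a maximal torus $T\subset G$, with character lattice $X$ and Weyl group $W$, and fix simple roots $\alpha_i$. The element of $\C[X_\Q]$ corresponding to $\mu\in X_\Q=X\ot\Q$ is denoted $z^\mu$.

Let $\cC$ be $G$-modular. Its M\"uger fibre $\cB$ is ribbon and nondegenerate, it carries an algebraic action of $G$, and $\cC\simeq\cB^G$ \cite{AG03,DEN18,Neg21}. Concretely, choose a projective $P\in\cC$ whose image in $\cB$ is a projective generator. Then $G$ acts rationally on the finite-dimensional algebra $A=\End_\cB(P)$. The categories $\cB$ and $\cC$ are those of finite-dimensional $A$-modules and $G$-equivariant $A$-modules.

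\begin{notn}
We denote by $\cD=\cB^T$ the ribbon tensor category of $X$-graded $A$-modules. Each $\lambda\in X$ gives a transparent invertible object $\C_\lambda\in\cD$, and tensoring with it is called a \emph{shift}. The projective cover of a simple object $S$ is denoted $P_S$. We put
\[
R=K_0(\cC)\ot\C,\qquad K=K_0(\cD)\ot\C .
\]
\end{notn}

We use the standard facts about graded modules over a finite-dimensional algebra. Simple modules and their projective covers and injective hulls admit gradings, unique up to shift, and forgetting the grading preserves socles.

\begin{lemma}\label{l-free}
The simple objects of $\cB$ lift to $\cC$, and the lifts form a basis of $K_0(\cC)$ over $\Z[X]^W$. Consequently $K=R\ot_{\C[X]^W}\C[X]$.
\end{lemma}

\begin{proof}
As $G$ is connected, it preserves each matrix factor of $A/\mathrm{rad}\,A$. It acts there through a projective representation, which lifts because $G$ is simply connected. The simple objects of $\cC$ are then the products of these lifts with irreducible representations of $G$.
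\end{proof}

\subsection{Nondegenerate categories and commutative algebras}

\begin{thm}[\cite{GR20}]\label{t-GR}
A nondegenerate, pivotal, braided finite tensor category contains a simple projective object. It is semisimple if and only if its complexified Grothendieck ring is reduced.
\end{thm}

\begin{lemma}[see {\cite[\S3]{DGNO10}}]\label{l-grading}
Let $\cB_0$ be a nondegenerate braided fusion category, faithfully graded by a finite abelian group $\Gamma$, and let $\cP$ be the centralizer of the trivial component. Every simple object $x\in\cP$ is invertible, and its double braiding with objects of degree $\mu$ is a scalar $\chi_x(\mu)$. The map $x\mapsto\chi_x$ is an isomorphism from the group of simple objects of $\cP$ to $\Hom(\Gamma,\C^\times)$.
\end{lemma}

\begin{thm}[\cite{CSZ25,SY24}]\label{t-SY}
Let $\nabla$ be a commutative algebra in a nondegenerate braided finite tensor category $\cB$. Suppose that $\nabla$ has no proper nonzero ideals. Then $\nabla$ is exact, the category $\cB_\nabla$ of its modules is a finite tensor category, and the subcategory $\cB_0$ of local modules is a nondegenerate braided finite tensor category. The free module functor and the inclusion of $\cB_0$ induce a braided equivalence
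\[
\cB\bt\cB_0^{\rev}\simeq Z(\cB_\nabla).
\]
\end{thm}

We also use that $\Ext^1(\One,\One)=0$ in any finite tensor category over $\C$ \cite[Thm.~4.4.1]{EGNO15}.

\subsection{Braided Hopf algebras}

\begin{thm}[\cite{Maj95,BLV11,Lau20}]\label{t-reconstruct}
Let $\cA$ be a finite tensor category with a braided fusion subcategory $\cB_0$, whose inclusion lifts to a braided functor $\cB_0^{\rev}\to Z(\cA)$. Let $\omega:\cA\to\cB_0$ be an exact faithful tensor functor which is the identity on $\cB_0$ and takes the resulting half-braidings to the reverse braiding. Then $\omega$ identifies $\cA$ with $\Mod_\fB(\cB_0)$ for a Hopf algebra $\fB\in\cB_0$. Moreover, the centralizer of $\cB_0^{\rev}$ in $Z(\cA)$ is the category $\YD_\fB(\cB_0)$ of Yetter--Drinfeld modules.
\end{thm}

\begin{thm}[\cite{Hec06}]\label{t-nichols}
Let $(a_{ij})$ be the Cartan matrix of a finite root system. Let $x_i$ be invertible objects with self-braidings $q_i$ and double braidings $q_i^{a_{ij}}$. Suppose that $q_i$ has finite order $\ell_i\ge2$, with $\ell_i>-a_{ij}$ for all $j$. Then the Nichols algebra of $\bigoplus_i x_i$ has dimension $\prod_{\alpha>0}\ell_\alpha$, where $\ell_\alpha=\ell_i$ for $\alpha$ conjugate to the $i$-th simple root.
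\end{thm}

This Nichols algebra is what we mean by the \emph{negative part of a small quantum group}. Suppose that $q$ has good order $\ell>1$. Let $Q$ be the root lattice of $G$, with short roots of square length $2$, and let $\cP_q$ be the pointed braided category given by the quadratic form $\beta\mapsto q^{(\beta,\beta)}$ on $Q/\ell Q$. Let $u_q^-$ be the Nichols algebra of the sum of the objects $-\alpha_i$. Then
\begin{equation}\label{eq-uq}
\YD_{u_q^-}(\cP_q)\simeq\Rep u_q ,
\end{equation}
where $u_q$ is Lusztig's small quantum group \cite{Maj99,LW22}. Taking all fractional powers of $q$ to be $\ell$-th roots of unity, the category $\Rep_q(G)$ is $G$-modular with M\"uger fibre $\Rep u_q$: see \cite[\S2.3]{DEN18} and \cite[\S4]{Kin24}. Formal characters identify its Grothendieck ring with the polynomial ring $\Z[X]^W$.

\section{Characters}\label{s-characters}

\subsection{Existence of characters}
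In this subsection $\cC$ is an arbitrary $G$-modular category.

\begin{thm}\label{t-character}
There is a unique ring homomorphism $\ch:K_0(\cD)\to\R[X_\Q]$ such that $\ch(\C_\lambda)=z^\lambda$, and such that $\ch(V)$ is nonzero with nonnegative coefficients for every nonzero object $V$.
\end{thm}

\begin{proof}
For $y\in\Hom(X,\R)$, specialize $K_0(\cD)$ at $z^\lambda=e^{\langle y,\lambda\rangle}$. By rigidity, multiplication by the sum of the basis elements then has a strictly positive matrix. A positive character is a positive eigenvector of this matrix, so it is unique by the Perron--Frobenius theorem. As $y$ is arbitrary, this proves uniqueness. We prove existence in three steps.

\emph{Step 1: a module category over the generic point of $T$.} Let $E$ be an algebraic closure of the fraction field $\C(X)$, and let $\cD_E$ be the extension of scalars. The centre $Z(\cD_E)$ is pivotal, so it has a twist $\theta$ extending that of $\cD$. Its double braiding is
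\[
\beta_{V,M}=\theta_{V\ot M}\circ(\theta_V\ot\theta_M)^{-1}.
\]
Recall that $Z(\cD_E)$ is the category of modules in $\cD_E$ over the coend $\cL=\int^{V\in\cD}V^*\ot V$, where the component $V^*\ot V$ acts through $\beta_{V,M}$ \cite{Maj95}. The components $V=\C_\lambda$ span a central subalgebra $\C[X]\subset\cL$.

The algebra $\cL_E=\cL\ot_{\C[X]}E$ is nonzero, since $E$ is flat over $\C[X]$. It has finite length in $\cD_E$, since it is a quotient of $P^*\ot P$. Its category of modules $\cZ\subset Z(\cD_E)$ consists of the objects $M$ with $\beta_{\C_\lambda,M}=z^\lambda$ for all $\lambda$, and is stable under tensoring with $\cD$. The shifts of $\cL_E\ot P$ are projective generators of $\cZ$, so $\cZ$ has finitely many simple objects up to shift.

We may therefore choose a minimal nonempty set $\Sigma$ of simple objects of $\cZ$ which contains the composition factors of $V\ot m$ for all $V\in\cD$ and $m\in\Sigma$. By minimality, for any $m,m'\in\Sigma$ there is a $V$ with $[V\ot m:m']\neq0$.

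\emph{Step 2: determinants.} As $X_\Q$ is divisible, there is a homomorphism $\nu:E^\times\to X_\Q$ which kills $\C^\times$ and sends $z^\lambda$ to $\lambda$. Put $\nu_m=\nu(\theta_m)$, so that $\nu_{\C_\lambda\ot m}=\lambda+\nu_m$. Define matrices indexed by $\Sigma$ by
\[
(N_V)_{m,m'}=[V\ot m:m'],\qquad (D_V)_{m,m'}=[V\ot m:m']\,(\nu_{m'}-\nu_m).
\]
For an automorphism $g$ of $M\in\cZ$, let $\det_{m'}(g)$ be its determinant on $\Hom(P_{m'},M)$. The eigenvalues of $\theta_V$ lie in $\C^\times$, so $(D_V)_{m,m'}=\nu(\det_{m'}\beta_{V,m})$. Filtering $M$ by its socle series shows that
\[
{\det}_{m'}(1_V\ot g)=\prod_{m''}{\det}_{m''}(g)^{[V\ot m'':m']}.
\]
By the hexagon axioms, $\beta_{V\ot V',m}$ is the product of $1_V\ot\beta_{V',m}$ and a conjugate of $1_{V'}\ot\beta_{V,m}$. Taking determinants gives
\[
D_{V\ot V'}=D_{V'}N_V+D_VN_{V'}.
\]
On the other hand, $D_V$ is the commutator of $N_V$ with a fixed diagonal matrix, and $N_{V\ot V'}=N_{V'}N_V$. So the Leibniz rule gives $D_{V\ot V'}=D_{V'}N_V+N_{V'}D_V$. We conclude that $D_V$ commutes with $N_{V'}$ for all $V$ and $V'$.

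\emph{Step 3: a constant eigenvector.} Let $m,m'$ run over representatives of $\Sigma$ modulo shifts, and define finite matrices
\[
N_V(y)_{m,m'}=\sum_{\lambda\in X}[V\ot m:\C_\lambda\ot m']\;e^{\langle y,\,\lambda+\nu_{m'}-\nu_m\rangle}.
\]
These form a representation of $K_0(\cD)$. The derivative of $N_V(y)$ with respect to $y$ is obtained from $D_V$ in the same way, so by Step 2 it commutes with $N_V(y)$. Choose $V$ such that $N=N_V(y)$ has strictly positive entries. Its Perron--Frobenius projector is $\frac1{2\pi i}\oint(\zeta-N)^{-1}d\zeta$, and any partial derivative of this is
\[
\Big(\frac1{2\pi i}\oint(\zeta-N)^{-2}d\zeta\Big)\,\partial N=0 .
\]
Hence the positive eigenvector $(d_m)$ of $N$ is independent of $y$. Its eigenvalue is simple, so it is an eigenvector of every $N_{V'}(y)$. Extending $(d_m)$ to a shift-invariant function on $\Sigma$, the eigenvalues define the required homomorphism
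\[
\ch(V)=\sum_{m'\in\Sigma}[V\ot m:m']\,\frac{d_{m'}}{d_m}\,z^{\nu_{m'}-\nu_m}.\qedhere
\]
\end{proof}

We call the exponents occurring in $\ch(V)$ the \emph{weights} of $V$. By uniqueness, the weights of $V^*$ are the negatives of those of $V$, and $\ch(V)$ specializes to $\FPdim(V)$ at $z=1$. By Lemma \ref{l-free}, $W$ acts on $K_0(\cD)$ by permuting the simple objects and fixing $K_0(\cC)$. So uniqueness also shows that $\ch(V)$ is $W$-invariant for $V\in\cC$.

\begin{notn}
Let $\Lambda\supseteq X$ be the $W$-stable lattice generated by all weights. For $\alpha\in\Phi$, define the positive integer $\ell_\alpha$ by $\langle\alpha^\vee,\Lambda\rangle=\ell_\alpha^{-1}\Z$, and put $\ta=\alpha/\ell_\alpha$. Then $(1-s_\alpha)\Lambda=\Z\ta$, so the $\ta$ form a root system $\tilde\Phi\subset\Lambda$ with coroots $\ta^\vee=\ell_\alpha\alpha^\vee$ and Weyl group $W$. We write $\ell_i=\ell_{\alpha_i}$ and
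\[
\St=\prod_{\alpha>0}\frac{1-z^{-\alpha}}{1-z^{-\ta}}\in\C[\Lambda].
\]
Fix a total order on the group $X_\Q$ in which the positive roots are positive. We write $\deg f$ for the highest exponent of $f\in\C[\Lambda]$, and extend $\deg$ to the fraction field $\C(\Lambda)$. The \emph{highest weight} of $V$ is $\hw(V)=\deg\ch(V)$. Finally, $\cF\subset\cD$ denotes the tensor subcategory of objects with constant character.
\end{notn}

\begin{lemma}\label{l-degree}
The fraction fields of $\ch(K)$ and $\ch(R)$ are $\C(\Lambda)$ and $\C(\Lambda)^W$. In particular the degree of $\cC$ is $[\Lambda:X]$.
\end{lemma}

\begin{proof}
The extension $\C(\Lambda)/\C(X)$ is Galois with group $\Hom(\Lambda/X,\C^\times)$. An element of this group which fixes all characters is trivial on all weights, which proves the first claim. The fraction field of $\ch(R)$ lies in $\C(\Lambda)^W$, and by Lemma \ref{l-free} it has index at most $|W|$ in $\C(\Lambda)$. This proves the second. Finally, $\Spec\ch(R)$ is the irreducible component of $\Spec R$ through $\FPdim$.
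\end{proof}

\subsection{Consequences of normality}
\emph{From here to the end of \S\ref{s-fibre} we assume that $R$ is normal.} Then $\ch(R)$ is an integrally closed direct factor of $R$. Since $\C[\Lambda]^W$ is integral over it, Lemma \ref{l-degree} gives
\[
\ch(R)=\C[\Lambda]^W .
\]
Let $e\in R$ be the idempotent of this factor. We have $eK\ot_{\C[X]}\C(X)=\C(\Lambda)$, so that in $K\ot_{\C[X]}\C(\Lambda)$ there is a decomposition
\begin{equation}\label{eq-trace}
e=\sum_{\sigma\in\Hom(\Lambda/X,\C^\times)}\sigma(\epsilon),
\end{equation}
where $\epsilon$ is the primitive idempotent belonging to $\ch$. It is characterized by $[V]\epsilon=\ch(V)\epsilon$ and $\ch(\epsilon)=1$. We claim that
\begin{equation}\label{eq-idempotent}
\epsilon=\sum_S c_S[S],\qquad c_S=\frac{\ch(P_S^*)}{\mathsf L},\qquad \mathsf L=\sum_S\ch(P_S^*)\ch(S),
\end{equation}
where the sums run over any representatives of the simple objects of $\cD$ modulo shifts. Indeed, $[V\ot S:S']$ is the multiplicity of $P_S$ in $V^*\ot P_{S'}$. So the coefficient of $[S']$ in $[V]\sum_Sc_S[S]$ is $\ch(V)c_{S'}$, as required.

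\begin{lemma}\label{l-weight-zero}
Every simple object of $\cD$ with highest weight $0$ lies in $\cF$.
\end{lemma}

\begin{proof}
There is no cancellation in the sum defining $\mathsf L$, so $\deg c_S\le-\hw(S)$ for every simple $S$. Expand $e$ in the $\C$-basis of $K$ given by the simple objects of $\cD$. By (\ref{eq-trace}), the coefficient of $[S]$ is the constant term of the Laurent polynomial $\sum_\sigma\sigma(c_S)$.

Suppose this coefficient is nonzero. Each $\sigma$ preserves degrees, so $\deg c_S\ge0$ and hence $\hw(S)\le0$. The same argument for the opposite order shows that the lowest weight of $S$ is at least $0$. So every simple object occurring in $e$ lies in $\cF$. As $e\neq0$, we obtain in particular a simple $S_0\in\cF$ with $\deg c_{S_0}=0$.

Now let $S$ be simple with $\hw(S)=0$. The object $P_{S_0}$ is a summand of the projective object $S_0\ot S^*\ot P_S$, which surjects onto $S_0$. Dualizing, we find $\deg c_S\ge\deg c_{S_0}$, so $\deg c_S=0$. The leading term of $c_S$ is thus a positive constant, and it is fixed by every $\sigma$. So $[S]$ occurs in $e$, and $S\in\cF$.
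\end{proof}

\begin{lemma}\label{l-different}
For every simple $S$ we have $\St\cdot c_S\in\C[\Lambda]$.
\end{lemma}

\begin{proof}
The ring $\C[\Lambda]^W$ is a summand of $R$, so it is a finite projective, hence free, module over the polynomial ring $\C[X]^W$. If $b_j$ is a basis and $b_j^*$ is the dual basis for the trace form, then $\epsilon=\sum_j b_j\ot b_j^*$. The $b_j^*$ lie in the inverse different. It therefore suffices to show that the different of $\C[\Lambda]^W$ over $\C[X]^W$ pulls back to the divisor of $\St$ on $\Spec\C[\Lambda]$.

The fixed locus of $s_\alpha$ in $\Spec\C[\Lambda]$ is $\{z^{\ta}=1\}$, and only reflections fix a divisor pointwise. So the different of $\C[\Lambda]$ over $\C[\Lambda]^W$ is $\prod_{\alpha>0}(1-z^{-\ta})$. Likewise, since $G$ is simply connected, that of $\C[X]$ over $\C[X]^W$ is $\prod_{\alpha>0}(1-z^{-\alpha})$. The extension $\C[X]\subset\C[\Lambda]$ is \'etale. The claim follows from multiplicativity of the different in towers.
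\end{proof}

\section{Reconstructing the M\"uger fibre}\label{s-fibre}
The main theorem of this section is as follows.

\begin{thm}\label{t-structure}
Let $\cC$ be a $G$-modular category with normal fusion algebra. Then $\cB\simeq\YD_\fB(\cB_0)$ as braided tensor categories, where:
\begin{enumerate}
\item $\cB_0$ is a nondegenerate braided fusion category, faithfully graded by $\Lambda/X$, with trivial component $\cF$;
\item $\fB$ is a $\Lambda$-graded Hopf algebra in the centralizer $\cP\subset\cB_0$ of $\cF$, with Hilbert series $\St$;
\item if $\ell_\alpha>d$ for all $\alpha$, then $\fB$ is the Nichols algebra generated by invertible objects $x_i$ of weight $-\ta_i$. The self-braiding $q_i$ of $x_i$ has order $\ell_i$, and $\chi_{x_i}(\mu)=q_i^{-\langle\ta_i^\vee,\mu\rangle}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Prop.~\ref{p-fusion}. The equivalence and part (2) are Prop.~\ref{p-hopf} and Prop.~\ref{p-hilbert}. Part (3) is Prop.~\ref{p-cartan}.
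\end{proof}

The rest of the section proves these propositions.

\subsection{A commutative algebra}
Let $\cD_{<\mu}$ be the Serre subcategory of objects all of whose weights are less than $\mu$. For $S$ simple with highest weight $\mu$, let $\nabla_S$ be the largest subobject of the injective hull of $S$ such that $\nabla_S/S\in\cD_{<\mu}$. We put $\nabla=\nabla_\One$.

\begin{lemma}\label{l-extend}
If $U\subseteq V$ and $V/U\in\cD_{<\mu}$, then every morphism $U\to\nabla_S$ extends uniquely to $V$.
\end{lemma}

\begin{proof}
Extend it to a morphism from $V$ to the injective hull. The image modulo $\nabla_S$ is a quotient of $V/U$, so it is zero by maximality of $\nabla_S$. The difference of two extensions has image in $\cD_{<\mu}$. This image does not contain the socle $S$, so it vanishes.
\end{proof}

The quotient of $\nabla\ot\nabla_S$ by $\One\ot S$ lies in $\cD_{<\mu}$, so we obtain morphisms $\nabla\ot\nabla_S\to\nabla_S$. These make $\nabla$ a commutative algebra with $\theta_\nabla=1$, and make $\nabla_S$ a local module. Indeed, by the uniqueness in Lemma \ref{l-extend}, each of the required identities can be checked on the tensor product of the socles, where it is obvious. For the same reason, if $M$ is a $\nabla$-module with $\hw(M)\le\mu$, then every morphism $M\to\nabla_S$ in $\cD$ is $\nabla$-linear.

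The socle of $\nabla$ in $\cB$ is $\One$, so every nonzero ideal contains the unit and Thm.~\ref{t-SY} applies. We obtain a finite tensor category $\cB_\nabla$, with its subcategory $\cB_0$ of local modules. Let $\cE=(\cB_\nabla)^T$ be the tensor category of $\nabla$-modules in $\cD$, and let $F=\nabla\ot-:\cD\to\cE$ be the free module functor. The highest weight of a module means that of its underlying object. The kernel of $M\ot N\to M\ot_\nabla N$ is a quotient of $M\ot(\nabla/\One)\ot N$, so
\begin{equation}\label{eq-hw}
\hw(M\ot_\nabla N)=\hw(M)+\hw(N).
\end{equation}
From now on we write $\ot$ and $\One$ also for the tensor product and unit of $\cE$.

\begin{lemma}\label{l-simples}
For $S$ simple, let $M_S\subseteq\nabla_S$ be the submodule generated by $S$.
\begin{enumerate}
\item The map $S\mapsto M_S$ is a bijection between the simple objects of $\cD$ and of $\cE$.
\item The map $F:K\to K_0(\cE)\ot\C$ becomes an isomorphism over $\C(X)$.
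\item If $N\in\cE$ has $\hw(N)<0$, then $\Ext^1_\cE(N,\One)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The underlying object of $M_S$ has socle $S$, which generates it. So the $M_S$ are simple and distinct. Conversely, let $M$ be simple with highest weight $\mu$, and let $U\subseteq M$ be a minimal subobject with $M/U\in\cD_{<\mu}$. A simple quotient $S$ of $U$ has highest weight $\mu$. By Lemma \ref{l-extend} we get a nonzero module map $M\to\nabla_S$, whose image must be $M_S$.

(2) The kernel of $F(S)\to M_S$ has smaller highest weight than $S$, so $F$ is injective on $K$. By (1), its source and target are free of the same rank over $\C[X]$.

(3) Lemma \ref{l-extend} provides a retraction of any extension onto $\nabla$, and this is $\nabla$-linear.
\end{proof}

\subsection{The local modules}
Call $M\in\cE$ \emph{pure of weight $\mu$} if all its composition factors in $\cE$ have highest weight $\mu$.

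\begin{prop}\label{p-pure}
If $M$ and $N$ are pure of weights $\mu$ and $\nu$, then $M^*$ is pure of weight $-\mu$ and $M\ot N$ is pure of weight $\mu+\nu$. If $\nu<\mu$ then $\Ext^1_\cE(N,M)=0$. The simple objects of weight $0$ are the $F(S)$ with $S\in\cF$ simple.
\end{prop}

\begin{proof}
We begin with weight $0$. Let $\hw(S)=0$, so that $S\in\cF$ by Lemma \ref{l-weight-zero}, and $\hw(S^*)=0$. A simple submodule $N\subseteq F(S)$ gives a nonzero map $N\ot F(S^*)\to\One$, so $\hw(N)\ge0$ by (\ref{eq-hw}). Hence the kernel of $F(S)\to M_S$ has no simple submodule, and $F(S)=M_S$.

In particular the dual of a simple module $M_0$ of weight $0$ has weight $0$. By Lemma \ref{l-simples}(3), we have $\Ext^1(N,M_0)=\Ext^1(N\ot M_0^*,\One)=0$ whenever $\hw(N)<0$. So a composition series of a module of highest weight $0$ can be rearranged to have a factor of weight $0$ on top.

Now let $M$ be simple of weight $\mu$, and choose $n\ge1$ with $n\mu\in X$. A shift $M'$ of $M^{\ot(n-1)}$ has highest weight $-\mu$. Then $M'\ot M$ has a simple quotient $M_0$ of weight $0$, and we obtain a nonzero map $M_0^*\ot M'\to M^*$. As $M^*$ is simple, $\hw(M^*)\le-\mu$. The evaluation map gives the opposite inequality.

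If $M$ and $N$ are pure, then the composition factors of $M\ot N$ have weight at most $\mu+\nu$, and their duals have weight at most $-\mu-\nu$. So $M\ot N$ is pure. Finally $\Ext^1(N,M)=\Ext^1(N\ot M^*,\One)$, which vanishes for $\nu<\mu$.
\end{proof}

It follows that every $M\in\cE$ has a unique increasing filtration whose quotients $\gr_\mu M$ are pure of weight $\mu$. This filtration is functorial and compatible with tensor products, so $\gr=\bigoplus_\mu\gr_\mu$ is an exact faithful tensor functor. We obtain a ring homomorphism
\[
\ch_0(M)=\sum_\mu\FPdim_{\cB_\nabla}(\gr_\mu M)\,z^\mu .
\]
By the uniqueness in Thm.~\ref{t-character} we have $\ch_0\circ F=\ch$. In particular the weights of the simple objects of $\cE$ form the group $\Lambda$. The character of the underlying object of a module is
\begin{equation}\label{eq-two-characters}
\ch(M)=\ch_0(M)\ch(\nabla),
\end{equation}
since this holds for free modules and therefore, by Lemma \ref{l-simples}(2), for all modules.

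A pure module $M$ of weight $\mu$ is local. To see this, note that the action map and its composite with the double braiding agree on $\One\ot M$. Their difference therefore has image in $\cD_{<\mu}$, and $M$ has no nonzero subobject in $\cD_{<\mu}$.

\begin{prop}\label{p-fusion}
The category $\cB_0$ is a nondegenerate braided fusion category. It is faithfully graded by $\Lambda/X$, and $F$ identifies $\cF$ with the trivial component.
\end{prop}

\begin{proof}
The algebra $K_0(\cE)\ot\C$ is $\Lambda$-graded and free over $\C[X]$ on a homogeneous basis, so its discriminant is a scalar multiple of a monomial. Its generic fibre is that of $K$, which is reduced because $R$ is. So the discriminant is nonzero, and hence is a unit. The fibre at $z=1$ is therefore reduced. Since all simple modules are local, this fibre is $K_0(\cB_0)\ot\C$.

As $\theta_\nabla=1$, the twist of $\cB$ induces a balancing on $\cB_0$, and so a pivotal structure. By Thm.~\ref{t-SY} and Thm.~\ref{t-GR}, $\cB_0$ is nondegenerate and semisimple. The grading is by weight modulo $X$. For $V,V'\in\cF$ we have $\Hom_\cE(FV,FV')=\Hom_\cD(V,\nabla\ot V')=\Hom_\cD(V,V')$, and there are no maps between different shifts of $FV$ and $FV'$. So $F:\cF\to\cB_0$ is fully faithful, and its image is the trivial component by Prop.~\ref{p-pure}.
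\end{proof}

\subsection{The Hopf algebra}
The functor $\gr$ commutes with shifts, so it descends to a tensor functor $\cB_\nabla\to\cB_0$. This is the identity on $\cB_0$. The half-braiding of a local module is natural, so it preserves the filtrations and induces the reverse braiding on $\gr$. Thus Thm.~\ref{t-reconstruct} gives $\cB_\nabla\simeq\Mod_\fB(\cB_0)$.

These constructions are $T$-equivariant, so $\fB$ is $\Lambda$-graded and $\cE$ is its category of graded modules. The regular module is the projective cover of $\One$ in $\cE$. By Prop.~\ref{p-pure} and Prop.~\ref{p-fusion}, its part of weight $0$ is $\One$ and its other weights are negative. We write $\fB^+$ for the augmentation ideal.

\begin{prop}\label{p-hopf}
There is a braided equivalence $\cB\simeq\YD_\fB(\cB_0)$, which takes $V\in\cD$ to a graded Yetter--Drinfeld module with underlying object $\gr F(V)$. The Hopf algebra $\fB$ lies in $\cP$, so it is a sum of invertible objects.
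\end{prop}

\begin{proof}
By Thm.~\ref{t-SY}, $\cB$ is the centralizer of $\cB_0^{\rev}$ in $Z(\cB_\nabla)$. So the first claim follows from Thm.~\ref{t-reconstruct}.

For the second, let $0\to N\to U\to\One\to0$ be a nonsplit extension in $\cE$ with $N$ simple, necessarily of negative weight. For $V\in\cF$, the module $FV$ has two half-braidings, one as a free module and one as a local module. Their ratio is a natural automorphism $\rho$ of the functor $FV\ot-$. Since $\cB$ centralizes $\cB_0^{\rev}$, on local modules $\rho$ is the double braiding of $\cB_0$.

In particular $\rho_\One=1$, so $\rho_U-1$ has image in $FV\ot N$. It corresponds to a morphism $U\to (FV)^*\ot FV\ot N$. The target is pure of negative weight, whereas every nonzero quotient of $U$ has $\One$ as a composition factor. So $\rho_U=1$, whence $\rho_N=1$ and $N\in\cP$.

By Lemma \ref{l-grading}, every simple object $x$ of $\cP$ is invertible, so that $\Ext^1(x,N)=\Ext^1(\One,x^*\ot N)$. It follows by induction on the radical series that all composition factors of the projective cover of $\One$ lie in $\cP$.
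\end{proof}

\begin{prop}\label{p-hilbert}
We have $\ch_0(\fB)=\ch(\nabla)=\St$.
\end{prop}

\begin{proof}
By Thm.~\ref{t-GR} there is a simple projective $S\in\cD$. It is also injective, so $M_S=S$ as an object of $\cD$. The module $F(S)$ is projective, and $\Hom_\cE(FS,M_{S'})=\Hom_\cD(S,M_{S'})$, so it is the projective cover $\fB\ot M_S$ of $M_S$. Hence $\ch(S)=\ch_0(\fB)\ch_0(M_S)$. Comparing with (\ref{eq-two-characters}) for $M=M_S$ gives $\ch_0(\fB)=\ch(\nabla)$. Denote this Laurent polynomial by $\mathsf b$. Its leading term is $1$.

We first show that $\St$ divides $\mathsf b$. By (\ref{eq-two-characters}), for every $\mu\in\Lambda$ we have
\[
z^\mu\mathsf b\in\ch(K)=\C[X]\cdot\C[\Lambda]^W .
\]
Regard $z^\mu$ as the function $e^{2\pi i\langle y,\mu\rangle}$ of $y\in\Hom(X,\C)$. If $\langle y,\alpha\rangle=n\in\Z$ then $s_\alpha y=y-n\alpha^\vee$, so every element of $\ch(K)$ takes the same value at $y$ and $s_\alpha y$. Apply this to $\mathsf b$, and to $z^\mu\mathsf b$ with $\langle\alpha^\vee,\mu\rangle=1/\ell_\alpha$. We find that $\mathsf b(y)=e^{-2\pi in/\ell_\alpha}\mathsf b(y)$. So $\mathsf b$ vanishes on the hyperplanes $\langle y,\alpha\rangle=n$ with $\ell_\alpha\nmid n$. These are exactly the zeros of $\St$, each with multiplicity one, so $\St$ divides $\mathsf b$.

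Let $w(f)$ be the difference between the highest and lowest exponents of $f$, which is additive on products. The sum $\mathsf L$ of (\ref{eq-idempotent}) contains the term $\ch(S^*)\ch(S)$, so $w(\mathsf L)\ge2w(\mathsf b)$. By Lemma \ref{l-different}, $\mathsf L$ divides $\St\cdot\ch(S^*)$, so $w(\mathsf L)\le w(\St)+w(\mathsf b)$. Therefore $w(\mathsf b)\le w(\St)$, and $\mathsf b=\St$.
\end{proof}

\subsection{The Cartan matrix}
It remains to determine the braiding of $\fB$. We read it off from the Weyl symmetry of the simple objects. For $\mu\in\Lambda$, let $n_i(\mu)\in\{0,\dots,\ell_i-1\}$ be the residue of $\langle\ta_i^\vee,\mu\rangle$ modulo $\ell_i$. This defines a surjective homomorphism $\Lambda/X\to\Z/\ell_i$.

\begin{lemma}\label{l-string}
Let $S\in\cD$ be simple with highest weight $\mu$. If $k>n_i(\mu)$, then $\mu-k\ta_i$ is not a weight of $S$.
\end{lemma}

\begin{proof}
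After a shift we may assume by Lemma \ref{l-free} that $\ch(S)$ is $W$-invariant. Put $n=\langle\ta_i^\vee,\mu\rangle$. Then $s_{\alpha_i}\mu=\mu-n\ta_i$ is a weight of $S\subseteq M_S$, so it occurs in $z^\mu\St$. This forces $0\le n<\ell_i$, so that $n=n_i(\mu)$. For $k>n$, the reflection of $\mu-k\ta_i$ is greater than $\mu$.
\end{proof}

We recall the Shapovalov map of a graded Yetter--Drinfeld module with top component $M$ of weight $\mu$. Acting on $M$, then coacting, then projecting to $M$ gives an endomorphism $\mathrm{Sh}_\mu\ot1$ of $\fB\ot M$. The coaction on $M$ is trivial for weight reasons. Using element notation for the invertible summands of $\fB$, the Yetter--Drinfeld condition therefore reads
\[
\sum\chi_{b_{(2)}}(\mu)\;\mathrm{Sh}_\mu(b_{(1)})\,b_{(2)}=b .
\]
We need two cases of this recursion. For $b\in\fB^+$ homogeneous, and for $x$ primitive with self-braiding $q_x$, it gives
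\begin{align}
\mathrm{Sh}_\mu(b)&\equiv(1-\chi_b(\mu))\,b\quad\text{modulo }(\fB^+)^2,\label{eq-sh1}\\
\mathrm{Sh}_\mu(x^2)&=(1-\chi_x(\mu))(1-q_x\chi_x(\mu))\,x^2 .\label{eq-sh2}
\end{align}
Every $\mu\in\Lambda$ is the highest weight of some simple $S$, and the Yetter--Drinfeld module $\gr F(S)$ has the same weights as $S$. So by Lemma \ref{l-string},
\begin{equation}\label{eq-sh-vanish}
\mathrm{Sh}_\mu\text{ vanishes in weight }-k\ta_i\text{ whenever }k>n_i(\mu).
\end{equation}

\begin{prop}\label{p-cartan}
Part (3) of Thm.~\ref{t-structure} holds.
\end{prop}

\begin{proof}
Fix $i$. By Prop.~\ref{p-hilbert}, the weights proportional to $\alpha_i$ span a Hopf subalgebra $\fB_i\subseteq\fB$, which has one invertible object in each of the weights $0,-\ta_i,\dots,-(\ell_i-1)\ta_i$. The object $x_i$ of weight $-\ta_i$ is primitive.

Let $b$ be an invertible summand of $\fB^+/(\fB^+)^2$ of weight $-k\ta_i$. Then $\Ext^1_{\cB_\nabla}(\One,b)\ne0$, so $b\not\cong\One$ in $\cB_0$, and $\chi_b\neq1$ by Lemma \ref{l-grading}. By (\ref{eq-sh1}) and (\ref{eq-sh-vanish}), we have $\chi_b(\mu)=1$ whenever $n_i(\mu)<k$. The case $n_i(\mu)=0$ shows that $\chi_b(\mu)=\zeta^{n_i(\mu)}$ for an $\ell_i$-th root of unity $\zeta\neq1$. The case $n_i(\mu)=1$ then shows that $k=1$.

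Hence $\fB_i=\C[x_i]/(x_i^{\ell_i})$. This is a braided Hopf algebra only if the self-braiding $q_i$ has order $\ell_i$. If $\ell_i=2$, then $\zeta=-1=q_i^{-1}$. If $\ell_i>2$, then $x_i^2\neq0$, and (\ref{eq-sh2}) and (\ref{eq-sh-vanish}) with $n_i(\mu)=1$ again give $\zeta=q_i^{-1}$. This proves the formula for $\chi_{x_i}$.

In particular the double braiding of $x_i$ with $x_j$ is $q_i^{a_{ij}}$, where $a_{ij}=\langle\ta_i^\vee,\ta_j\rangle$ is the Cartan matrix of $\tilde\Phi$. Since $\tilde\Phi$ has Weyl group $W$, we have $-a_{ij}\le d<\ell_i$. So by Thm.~\ref{t-nichols}, the Nichols algebra of $\bigoplus_ix_i$ has dimension $\prod_{\alpha>0}\ell_\alpha=\dim\fB$. The $x_i$ have linearly independent weights, so the Hopf subalgebra they generate is graded by word length and surjects onto this Nichols algebra. Comparing dimensions, both coincide with $\fB$.
\end{proof}

\section{Theories of good degree}\label{s-good}
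Thm.~\ref{t-structure} describes the M\"uger fibre. To recover $\cC$ we must also identify the action of $G$, which we do in \S\ref{ss-actions}. We then prove Thm.~\ref{t-intro-main} in \S\ref{ss-product}, and return to field theory in \S\ref{ss-tqft}.

\subsection{Actions on the small quantum group}\label{ss-actions}
For $\ell$ sufficiently large, the next result follows from the computation of the braided autoequivalences of $\Rep u_q$ in \cite{DEN18}. The constructions of \S\ref{s-fibre} give it for all good $\ell$.

\begin{prop}\label{p-actions}
Let $q$ have good order $\ell>1$. Every nontrivial algebraic action of $G$ on the braided tensor category $\Rep u_q$ is conjugate to the standard one.
\end{prop}

\begin{proof}
By \cite[\S2.3, Prop.~3.1]{DEN18}, the braided autoequivalences of $\Rep u_q$ form an affine algebraic group $H$, the standard action embeds $G_{\ad}$ in $H$, and the identity functor has no nontrivial tensor automorphisms. In characteristic $0$ the last property also holds in families. So algebraic actions of a group on $\Rep u_q$ are the same as algebraic homomorphisms to $H$.

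We claim that the maximal torus $T_{\ad}\subset G_{\ad}$ is its own centralizer in $H$. Apply \S\ref{s-fibre} to $\cC=\Rep_q(G)$. Here $\ch$ is the usual formal character with weights divided by $\ell$. So $\cF=\mathrm{Vect}$, and $\cB_0$ is pointed with one simple object in each degree.

Let $g\in H$ centralize $T_{\ad}$. It induces a braided autoequivalence of $\cD$ commuting with shifts. This preserves $\ch$ by uniqueness, so it preserves $\nabla$, and induces an autoequivalence of $\cB_\nabla$ compatible with $\gr$. On the pointed category $\cB_0$ this is braided and fixes all objects, so it is isomorphic to the identity. The autoequivalence of $\cB_\nabla$ therefore comes from a graded Hopf automorphism of $\fB$, that is, from a rescaling of the generators $x_i$. The $\ta_i$ are linearly independent, so every such autoequivalence is induced by an element of $T$. After correcting $g$ by this element, it acts trivially on $\cB_\nabla$, and hence on $\cB\subseteq Z(\cB_\nabla)$. This proves the claim.

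By Mostow's theorem \cite{Mos56}, $G_{\ad}$ lies in a Levi subgroup $H'$ of the identity component of $H$, and every connected reductive subgroup of $H$ is conjugate into $H'$. By the claim, $T_{\ad}$ is a maximal torus of $H'$. So the root system $\Phi'$ of $H'$ lies in $\Z\Phi$ and contains $\Phi$ as a closed subsystem. A closed subsystem satisfies $\Phi=\Phi'\cap\Z\Phi$, so $H'=G_{\ad}$.

A nontrivial homomorphism $G\to H$ is thus conjugate to the standard one composed with an automorphism of $G$. Every automorphism of $G$ is implemented by conjugation in $H$, since diagram automorphisms act on $\Rep_q(G)$ by braided autoequivalences.
\end{proof}

\subsection{The product decomposition}\label{ss-product}

\begin{proof}[Proof of Thm.~\ref{t-intro-main}]
The fusion algebra of $\Rep_q(G)\bt\cF$ is a finite product of polynomial rings, so (3) implies (1). Clearly (1) implies (2). Assume (2), so that Thm.~\ref{t-structure} applies.

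\emph{The lattice.} By Lemma \ref{l-degree} the index $[\Lambda:X]$ is good, and each $\ell_i$ divides it. Since $\ta_i\in\Lambda$, the integer $\ell_i$ divides $\langle\alpha_j^\vee,\alpha_i\rangle\ell_j$. As the $\ell_i$ are prime to $d$ and the Dynkin diagram is connected, they are all equal to a single good integer $\ell$. Then $X+\ell^{-1}Q\subseteq\Lambda\subseteq\ell^{-1}X$. The outer terms agree because $\ell$ is prime to $[X:Q]$. So $\Lambda=\ell^{-1}X$, and the $\ta_i$ generate $\Lambda/X$.

\emph{The M\"uger fibre.} If $\ell=1$ then $\fB=\One$ and $\cB\simeq\cF$. Otherwise $\ell>d$, and Thm.~\ref{t-structure}(3) applies. By Lemma \ref{l-grading}, the group of simple objects of $\cP$ has order $[\Lambda:X]$. Its degree map to $\Lambda/X$ is surjective, as the degrees of the $x_i$ generate. So the degree map is bijective, and $\cP\cap\cF=\mathrm{Vect}$. It follows that $\cP$ and $\cF$ are nondegenerate and $\cB_0\simeq\cP\bt\cF$ \cite{Mug03,DGNO10}.

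The relations $q_i^{a_{ij}}=q_j^{a_{ji}}$ give $q_i=q^{(\alpha_i,\alpha_i)}$ for a root of unity $q$ of order $\ell$. Hence $\cP\simeq\cP_q$ and $\fB\cong u_q^-$. By (\ref{eq-uq}),
\[
\cB\simeq\YD_{u_q^-}(\cP_q\bt\cF)\simeq\Rep u_q\bt\cF .
\]
Objects of $\cF\subset\cB$ give Yetter--Drinfeld modules concentrated in weight $0$, on which the action and coaction are trivial. So they form the second factor, and the first factor is their centralizer.

\emph{The action of $G$.} A simple object of $\cF$ has a shift which lifts to $\cC$. The character of this shift is a $W$-invariant multiple of a monomial, so the shift is trivial. If $V,V'\in\cC$ have constant character, then the $G$-module $\Hom_\cB(V,V')$ has only the weight $0$, so it is trivial. Thus $\cF$ lifts to a full tensor subcategory of $\cC$.

Consequently $G$ acts trivially on $\cF\subset\cB$ and preserves its centralizer. The tensor product functor $\Rep u_q\bt\cF\to\cB$ is then an equivariant equivalence, so $\cC\simeq(\Rep u_q)^G\bt\cF$. For $\ell=1$ this reads $\cC\simeq\Rep(G)\bt\cF$. For $\ell>1$ the action on $\Rep u_q$ is nontrivial, since otherwise $\cC$ would have degree $1$. By Prop.~\ref{p-actions} we conclude that $(\Rep u_q)^G\simeq\Rep_q(G)$ over $\Rep(G)$.
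\end{proof}

Cor.~\ref{c-intro} follows, since the fusion algebra of $\Rep_q(G)\bt\cF$ is a domain only if $\cF=\mathrm{Vect}$.

\begin{rmk}
In Cor.~\ref{c-intro} it is not enough to assume that the fusion algebra is a domain. Let $q$ and $q'$ have coprime good orders greater than $1$, and let $\cC=\Rep_q(G)\bt_{\Rep(G)}\Rep_{q'}(G)$. Its fusion algebra is the tensor product of two domains which are free of coprime ranks over $\C[X]^W$, so it is a domain. But its M\"uger fibre $\Rep u_q\bt\Rep u_{q'}$ has proper nontrivial tensor subcategories, whereas the representation category of a small quantum group has none \cite[\S2.3]{DEN18}.
\end{rmk}

\subsection{The relative field theory}\label{ss-tqft}
Passing to ind-completions, a $G$-modular category is an object of the Morita category $\mathrm{Alg}_2(\Mod_{\Rep(G)}(\mathrm{Pr}))$ used in \cite{Kin24}. The monoidal product there is $\bt_{\Rep(G)}$.

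\begin{cor}
A $G$-modular category of good degree with normal fusion algebra is invertible in $\mathrm{Alg}_2(\Mod_{\Rep(G)}(\mathrm{Pr}))$. Assuming the cobordism hypothesis, its framed $G$-relative TQFT is the tensor product of Kinnear's theory for $\Rep_q(G)$ with a semisimple Crane--Yetter theory which is constant over the character stack.
\end{cor}

\begin{proof}
By Thm.~\ref{t-intro-main}, the category is the monoidal product of $\Rep_q(G)$ and the base change $\Rep(G)\bt\cF$. The first is invertible by \cite{Kin24} and the second by \cite{BJSS21}. The equivalence asserted by the cobordism hypothesis is monoidal.
\end{proof}

This answers Question \ref{q-main} in good degree: in a theory with smooth fusion algebra, all dependence on the flat connection comes from Lusztig's quantum group.

\end{document}
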